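# Identification of chaotic synchronization regimes on a single time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the description of chaotic synchronization by Morlet wavelet phases. It is proved that the phase of one time scale determines a bounded undamped real signal up to a constant factor, for all scales outside a countable set. The exception is sharp, since uniqueness can fail on any prescribed countable set of scales. Necessary and sufficient conditions for phase, lag, complete and generalized synchronization are then obtained on a single scale. In particular, generalized synchronization can be distinguished from phase synchronization by time-scale data alone, which answers a question of Hramov, Koronovskii and Levin. For unidirectionally coupled Rössler systems, four values of the drive phase suffice. A corresponding measure of synchronization is introduced.

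## Introduction

Interacting chaotic oscillators often adjust their motions to one another. The effect is known in lasers, plasmas, electronic circuits and living systems [1].

Four regimes are usually distinguished. In *complete synchronization* (CS) the states coincide [2]. In *lag synchronization* (LS) they coincide after a time shift $\tau$. In *phase synchronization* (PS) the difference of suitably defined phases stays bounded [3]. In *generalized synchronization* (GS) the state of a response system is a function of the state of its drive, $\mathbf x_2=\mathbf F[\mathbf x_1]$ [4].

Hramov, Koronovskii and Levin [5], see also [6], attached a wavelet phase $\phi_s(t)$ to every time scale $s$. They defined *time-scale synchronization* by the requirement that
$$\sup_t|\phi_{s1}(t)-\phi_{s2}(t)|<\infty \tag{1}$$
on a range of scales, and proposed that it contains all four regimes. For CS and LS this is immediate. For PS and GS their evidence was numerical. They left open how PS and GS could be told apart from the dynamics of time scales.

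Later work examined the role of the wavelet resolution and of individual spectral components [7], and connected the Morlet transform with the diffusion equation [8]. To our knowledge, it does not give a necessary and sufficient condition for GS in terms of wavelet phases.

Such a condition requires knowing how much of a signal its wavelet phase retains. Reconstruction from zero crossings or Fourier phase is classical for special signal classes [9]. The closest wavelet results concern the modulus of the transform of a square-integrable signal. Two scales of the Cauchy wavelet determine its analytic part [10]. Band-limited signals can be recovered with Morlet wavelets from infinitely many scales if they are real [11], or with the help of a companion wavelet [12]. Chaotic signals are not square-integrable and need not be band-limited.

Here we prove that the phase of **one** scale determines the whole signal up to a factor, unless the scale belongs to a countable set depending on the signal. No spectral or genericity assumption on the signal is needed. This leads to the following equivalences, whose hypotheses are stated in Theorems 2–4.

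| Regime | Condition on one scale $s$ |
|---|---|
| PS | $\phi_{s1}(t)-\phi_{s2}(t)$ is bounded |
| GS | $\phi_{s2}(t)$ is a function of $\phi_{s1}(t+t_1),\dots,\phi_{s1}(t+t_m)$, modulo $2\pi$ |
| LS, up to a constant gain | $\phi_{s2}(t)-\phi_{s1}(t+\tau)$ is constant |
| CS, up to a constant gain | $\phi_{s2}(t)-\phi_{s1}(t)$ is constant |

Section 1 collects the properties of the transform, and Section 2 proves the reconstruction theorem. Section 3 treats PS, Section 4 treats LS and CS, and Section 5 treats GS and the Rössler systems. Section 6 introduces the measure of synchronization. Section 7 concludes.

## 1. Continuous wavelet transform

A *signal* is a real bounded measurable function on $\mathbb R$. Signals equal almost everywhere are identified. We use the wavelet of [5], $\psi_0(\eta)=\pi^{-1/4}e^{i\Omega\eta-\eta^2/2}$, with any fixed $\Omega>0$, such as the usual $\Omega=2\pi$. The transform and its phase are
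$$W_x(s,t)=\frac1{\sqrt s}\int x(u)\,\overline{\psi_0\Big(\frac{u-t}{s}\Big)}\,du,\qquad \phi_s(t)=\arg W_x(s,t).$$

For complex $z$ and for $s$ in the sector $S=\{s\neq0:|\arg s|<\pi/4\}$, put
$$U_x(s,z)=\frac1{\sqrt{2\pi}\,s}\int x(u)\,e^{-(u-z)^2/2s^2}du. \tag{2}$$
This function is holomorphic on $S\times\mathbb C$ and satisfies the diffusion equation (compare [8])
$$\partial_sU_x=s\,\partial_z^2U_x. \tag{3}$$
Completing the square gives, for $s>0$,
$$W_x(s,t)=\pi^{1/4}\sqrt{2s}\;e^{-\Omega^2/2}\,U_x(s,t-i\Omega s). \tag{4}$$

If $x\ne0$, then $U_x(s,\cdot)\not\equiv0$ for every $s\in S$. Indeed, up to a nonvanishing factor and a change of variable, it is the Fourier–Laplace transform of $x(u)e^{-u^2/2s^2}$. In particular, $\phi_s(t)$ is defined except at isolated times.

We also need a growth bound. Let $s=|s|e^{i\alpha}$, $z=s\zeta$ and $u=|s|v$. The modulus of the exponential in (2) is at most $\exp(-\tfrac12v^2\cos2\alpha+v\operatorname{Re}(e^{-i\alpha}\zeta)+\tfrac12|\zeta|^2)$. Integration over $v$ yields
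$$|U_x(s,s\zeta)|\le\sqrt2\,\|x\|_\infty\,e^{3|\zeta|^2/2}\qquad(|\alpha|\le\pi/6). \tag{5}$$

We call $x$ *undamped* if its translates $x(\cdot+t)$ tend to zero in the weak-$*$ topology of $L^\infty$ neither as $t\to+\infty$ nor as $t\to-\infty$. For a uniformly continuous signal, this says that $x(t)$ does not tend to zero in either direction.

## 2. Reconstruction of a signal from the phase of one time scale

Let $\Sigma(x)$ be the set of $s>0$ for which $U_x(s,\cdot)$ vanishes on some progression $z+2i\Omega s\,\mathbb Z$. This set does not change when $x$ is shifted in time. Throughout, "countable" includes finite and empty.

**Theorem 1.** *Let $x$ be an undamped signal.*

*(a) The set $\Sigma(x)$ is countable.*

*(b) Let $s\notin\Sigma(x)$, let $y$ be any signal, and let $\theta\in\mathbb R$. Suppose that*
$$\operatorname{Im}\big[e^{-i\theta}\,W_y(s,t)\,\overline{W_x(s,t)}\big]=0 \tag{6}$$
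*on a set of times with a finite accumulation point. Then $y=cx$ for a real constant $c$.*

*(c) Conversely, for every countable set of scales there is an undamped signal which, on each of these scales, has the same phase as some signal not proportional to it.*

Condition (6) says that the phase difference equals $\theta$ modulo $\pi$ wherever it is defined.

The link between data on parallel lines and progressions of zeros is known from phase retrieval [10, 13]. The new ingredient is the following lemma, which shows that such progressions cannot persist as the scale varies.

**Lemma 1.** *For every signal $x\ne0$ and every $\lambda>0$, the set*
$$E=\{(s,z)\in S\times\mathbb C:\ U_x(s,z+i\lambda sk)=0\ \text{for all }k\in\mathbb Z\}$$
*is discrete.*

We use the following facts about entire functions [14]. If $F\not\equiv0$ and $|F(\zeta)|\le Ce^{A|\zeta|^2}$, then the indicator
$$H(\vartheta)=\limsup_{R\to\infty}R^{-2}\log|F(Re^{i\vartheta})|$$
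is finite and continuous, and $H(\vartheta)+H(\vartheta+\pi/2)\ge0$. Hence $|H|\le A$. Moreover, $\log|F(Re^{i\vartheta})|\le(H(\vartheta)+o(1))R^2$ uniformly in $\vartheta$. It follows that translates of $F$ have the same indicator, and that the indicator of $F'$ is at most $H$.

*Proof of Lemma 1.* Write $U=U_x$. The set $E$ is analytic, being an intersection of analytic sets. Suppose it is not discrete. Then it contains an irreducible curve $\Gamma$, closed in $S\times\mathbb C$.

Since $U(s,\cdot)\not\equiv0$, the coordinate $s$ is nonconstant on every local branch of $\Gamma$. Through each point $(s_0,z_0)\in\Gamma$ there is therefore a branch $s=s_0+w^n$, $z=z(w)$. Outside a countable subset, $\Gamma$ is locally the graph of a holomorphic function $z(s)$ [15].

*Step 1: the curve lies over a whole ray.* We use a classical argument going back to Hartogs. Choose $z_*$ with $U(\cdot,z_*)\not\equiv0$, and let $S'$ be the connected open set obtained by removing the zeros of this function from $S$. On $S'$ put
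$$v(s)=-\log\operatorname{dist}(z_*,\Gamma_s),\qquad\Gamma_s=\{z:(s,z)\in\Gamma\},$$
with $v=-\infty$ when $\Gamma_s$ is empty.

The function $v$ is upper semicontinuous because $\Gamma$ is closed. If $v(s_0)$ is finite, take a branch through a point of $\Gamma_{s_0}$ nearest to $z_*$. Then
$$v(s_0+w^n)\ge-\log|z(w)-z_*|,$$
with equality at $w=0$. The right side is harmonic, so averaging over small circles gives the sub-mean inequality. Thus $v$ is subharmonic. It is not identically $-\infty$, because the projection of $\Gamma$ has interior points.

The set where such a function equals $-\infty$ has Hausdorff dimension zero [16]. We can therefore choose a ray $s=e^{\sigma+i\alpha}$, $\sigma\in\mathbb R$, with $|\alpha|<\pi/6$, that avoids this set, the set $S\setminus S'$, and the projection of the countable subset of $\Gamma$ mentioned above. Near every point of this ray there is a holomorphic $z(s)$ with $(s,z(s))\in E$.

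*Step 2: the zeros become boundary conditions.* Let $\gamma(\sigma)$ be the indicator of $\zeta\mapsto U(s,s\zeta)$ in the direction $\vartheta=\pi/2$. By (5),
$$|\gamma(\sigma)|\le3/2\qquad\text{for all }\sigma\in\mathbb R. \tag{7}$$
Take a compact interval $[\sigma_0,\sigma_1]$ covered by one branch $z(s)$. For real $\eta$ set
$$V(\sigma,\eta)=U\big(s,z(s)+is\eta\big).$$
Equation (3) gives
$$V_\sigma=-V_{\eta\eta}+(\eta+b)V_\eta,\qquad b(\sigma)=-iz'(s),$$
where $|b|\le B$ on the interval.

The function $V$ vanishes at all the points $\eta_k=\lambda k$. Let $\|\cdot\|_k$ be the $L^2$ norm on $[\eta_k,\eta_{k+1}]$. We claim that
$$\gamma(\sigma)=\limsup_{k\to+\infty}\eta_k^{-2}\log\|V(\sigma,\cdot)\|_k. \tag{8}$$
Call the right side $\tilde\gamma$. Translation invariance of the indicator gives $\gamma=\limsup_{\eta\to+\infty}\eta^{-2}\log|V|$, so $\tilde\gamma\le\gamma$. On $[\eta_k,\eta_{k+1}]$ we also have $|V|^2\le2\|V\|_k\|V_\eta\|_k$. The bound on the indicator of a derivative then gives $2\gamma\le\tilde\gamma+\gamma$, which proves (8).

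*Step 3: an energy estimate.* The function $f=e^{-\eta^2/4}V$ satisfies
$$f_\sigma=-f_{\eta\eta}+bf_\eta+\Big(\frac{\eta^2}4+\frac{b\eta}2-\frac12\Big)f.$$
Multiply by $\bar f$, integrate over $[\eta_k,\eta_{k+1}]$ and take real parts. The boundary terms vanish, so for $k\ge1$,
$$
\begin{aligned}
\frac12\frac{d}{d\sigma}\|f\|_k^2
&\ge\|f_\eta\|_k^2-B\|f_\eta\|_k\|f\|_k+\Big(\frac{\eta_k^2}4-\frac{B\eta_{k+1}}2-\frac12\Big)\|f\|_k^2\\
&\ge\Big(\frac{\eta_k^2}4-C\eta_k\Big)\|f\|_k^2,
\end{aligned}
$$
with $C$ independent of $k$. The weight $e^{-\eta^2/4}$ varies by a factor $e^{O(\eta_k)}$ over $[\eta_k,\eta_{k+1}]$. Consequently,
$$\|V(\sigma_0,\cdot)\|_k\le\|V(\sigma_1,\cdot)\|_k\,\exp\Big(-\frac{\sigma_1-\sigma_0}{4}\,\eta_k^2+O(\eta_k)\Big).$$
By (8),
$$\gamma(\sigma_1)-\gamma(\sigma_0)\ge(\sigma_1-\sigma_0)/4. \tag{9}$$

The definition of $\gamma$ does not involve the branch $z(s)$. Every compact interval can be divided into finitely many pieces, each covered by one branch. Hence (9) holds for all $\sigma_0<\sigma_1$. For $\sigma_1-\sigma_0>12$ this contradicts (7). ∎

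*Proof of Theorem 1.* **(a)** Apply Lemma 1 with $\lambda=2\Omega$.

**(b)** Put $\beta=\Omega s$ and $h=U_y(s,\cdot)/U_x(s,\cdot)$. For real signals, $\overline{U(s,t-i\beta)}=U(s,t+i\beta)$. By (4), condition (6) becomes
$$e^{-i\theta}U_y(s,t-i\beta)\,U_x(s,t+i\beta)=e^{i\theta}U_y(s,t+i\beta)\,U_x(s,t-i\beta).$$
Both sides are entire in $t$, so they agree everywhere. Therefore
$$h(z+2i\beta)=e^{-2i\theta}h(z). \tag{10}$$
A pole of $h$ would generate a progression of zeros of $U_x(s,\cdot)$ with step $2i\beta$. Since $s\notin\Sigma(x)$, the function $h$ is entire.

As $x$ is undamped, weak-$*$ compactness gives $t_n\to+\infty$ such that $x(\cdot+t_n)$ converges to a signal $x_+\ne0$. Then $U_x(s,\cdot+t_n)\to U_{x_+}(s,\cdot)$ locally uniformly. Choose a real $a$ such that this limit has no zeros on the segment $[a,a+2i\beta]$.

On the translates of this segment by $t_n$, with $n$ large, $|U_x|$ is bounded below and $|U_y|$ is bounded above. By (10), $h$ is uniformly bounded on the lines $\operatorname{Re}z=a+t_n$. The same argument gives such lines tending to $-\infty$.

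Since $|h|$ is periodic in the imaginary direction, the maximum principle bounds it between these lines. By Liouville's theorem, $h$ is a constant $c$, which is real because $h$ is real on $\mathbb R$. Thus $U_{y-cx}(s,\cdot)\equiv0$, and $y=cx$.

**(c)** Fix $s>0$ and $a\in\mathbb R$. Put $P=\pi s/\Omega$, $G(u)=e^{-(u-a)^2/2s^2}$ and $X=xG$. Suppose that $x\ne0$ and
$$\sum_{n\in\mathbb Z}X(u+nP)=0\qquad\text{for all }u. \tag{11}$$
Define
$$Y(u)=\sum_{n\le0}X(u+nP)=-\sum_{n\ge1}X(u+nP).$$
The first sum for $u\le a$ and the second for $u\ge a$ give $|Y|\le CG$. Hence $y=Y/G$ is a signal.

Substituting $X(u)=Y(u)-Y(u-P)$ in (2) gives $U_x(s,z)=(1-e^{P(z-a)/s^2})U_y(s,z)$. By (4),
$$W_x(s,t)=\big(1+e^{P(t-a)/s^2}\big)W_y(s,t).$$
The factor is positive and nonconstant, so $x$ and $y$ have the same phase and are not proportional.

It remains to satisfy (11) simultaneously for given scales $s_j$, with suitable centres $a_j$. The $j$th condition is equivalent to
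$$x(u)=-\sum_{n\ne0}x(u+nP_j)\frac{G_j(u+nP_j)}{G_j(u)},\qquad u\in I_j=[a_j-P_j/2,\ a_j+P_j/2). \tag{12}$$
The ratios are at most $q_n=\exp[-\pi^2(n^2-|n|)/2\Omega^2]$. Choose $N\ge1$ with $\sum_{|n|\ge N}q_n\le\frac12$. Place the intervals $J_j=[a_j-NP_j,a_j+NP_j]$ successively on the positive axis, with a gap of length $j$ after $J_j$.

Prescribe $x=1$ outside all the $J_j$ and $x=0$ on each $J_j\setminus I_j$. Then only terms with $|n|\ge N$ contribute to (12). The right sides of (12) thus define a contraction, in the supremum norm, for the unknown values on $\bigcup I_j$. Its fixed point is bounded and satisfies every condition (11). It equals 1 on arbitrarily long intervals in both directions, so it is undamped. ∎

## 3. Phase synchronization

Suppose that a signal has a conventional continuous phase $\phi(t)$. We say that a scale $s$ *tracks* $\phi$ if $W_x(s,\cdot)$ has no real zeros and $\phi_s-\phi$ is bounded.

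**Theorem 2.** *If a scale tracks the phases of both oscillators, then PS is equivalent to (1) on that scale. Tracking holds in each of the following cases.*

*(a) The signal is $C^2$, with $|\ddot x|\le M$ and $x^2+\dot x^2\ge\delta^2>0$, and $\phi=\arg(x-i\dot x)$. Then every scale*
$$0<s<\min\{1/\Omega,\ \Omega\delta/\Lambda\},\qquad\Lambda=\tfrac12Me^{\Omega^2/2},$$
*tracks $\phi$. If $x$ is also bounded and holomorphic in the strip $|\operatorname{Im}t|\le d$, with $|\ddot x|\le M$ there, one may take $\Lambda=\frac12M(1+\Omega^2)$ for $s\le d/\Omega$.*

*(b) The signal is $x=\operatorname{Re}Z$, where $Z=|Z|e^{i\phi}\ne0$ and $|Z(t+u)e^{-i\omega u}-Z(t)|\le\kappa|u||Z(t)|$ for all $t,u$. Then $s$ tracks $\phi$ whenever*
$$k_+-k_->2\sqrt{2/\pi}\,\kappa s,\qquad k_\pm=e^{-(\omega s\mp\Omega)^2/2}.$$

*Proof.* The first assertion follows from the triangle inequality. For the others we use
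$$e^{-\Omega^2/2}U_x(s,t-i\Omega s)=\frac1{\sqrt{2\pi}}\int x(t+sv)\,e^{-i\Omega v-v^2/2}dv. \tag{13}$$

(a) Taylor's formula gives
$$U_x(s,t-i\Omega s)=x-i\Omega s\dot x+R,\qquad|R|\le\Lambda s^2.$$
In the holomorphic case, a shift of the contour expresses the left side as the average of $x(t-i\Omega s+sv)$ over a standard Gaussian $v$. Taylor's formula then gives the smaller $\Lambda$.

For the stated scales, $|x-i\Omega s\dot x|\ge\Omega s\delta>|R|$. So the transform does not vanish, and its phase is within $\pi/2$ of $\arg(x-i\Omega s\dot x)$. The number $x-i\Omega s\dot x$ lies in the same quadrant as $x-i\dot x$. Hence $|\phi_s-\phi|<\pi$ for suitable continuous branches.

(b) The right side of (13) equals $\frac12(k_+Z+k_-\bar Z)+R$, with $|R|\le\sqrt{2/\pi}\,\kappa s|Z|$. Its quotient by $Z$ has positive real part, so $|\phi_s-\phi|<\pi/2$. ∎

Part (b) is an estimate of the kind used for wavelet ridges [17]. It concerns scales near the main period, where locking was observed in [5]. Part (a) needs no narrow spectrum. If both projections onto the $(x,\dot x)$ plane stay away from the origin, it shows that PS always implies time-scale synchronization, and that the converse holds on the stated scales.

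## 4. Lag and complete synchronization

Phases cannot detect multiplication of a signal by a positive constant. Apart from a constant gain, one scale identifies LS and CS of the observed signals exactly.

**Theorem 3.** *Let $x_1$ be undamped, let $x_2\ne0$, and let $s\notin\Sigma(x_1)$. The following are equivalent:*

*(i) $\phi_{s2}(t)-\phi_{s1}(t+\tau)$ is constant on some time interval;*

*(ii) $x_2(t)=c\,x_1(t+\tau)$ on the whole time axis, with $c\ne0$.*

*Proof.* Statement (ii) gives $W_2(s,t)=cW_1(s,t+\tau)$, and hence (i). The converse is Theorem 1(b) applied to $x_1(\cdot+\tau)$. ∎

The gain $c$ is the ratio of the two transforms on the same scale. LS corresponds to $c=1$, and CS to $c=1$, $\tau=0$.

The criterion is also qualitatively stable. Fix a continuous undamped $x_1$, a scale $s\notin\Sigma(x_1)$, a lag $\tau$, a time interval $J$, and numbers $M,T,\epsilon>0$. There is a $\delta>0$ with the following property. If $|x_2|,|\dot x_2|\le M$ and the phase difference in (i) stays within $\delta$ of a constant on $J$, then $|x_2(t)-cx_1(t+\tau)|<\epsilon$ on $[-T,T]$ for some real $c$.

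Indeed, counterexamples with $\delta\to0$ would have a subsequence along which the signals converge locally uniformly and the constants converge modulo $2\pi$. The limit would satisfy (6) on $J$. It would then be a multiple of $x_1(\cdot+\tau)$, a contradiction.

## 5. Generalized synchronization

A functional relation need not produce the locking (1). For example, take $x_1=\cos t$ and $x_2=2x_1^2-1=\cos2t$. Theorem 2(b) with $\kappa=0$ gives $\phi_{s2}-\phi_{s1}=t+O(1)$ on every scale. GS therefore needs a different condition.

Let $T^t$ be the flow of a $C^1$ vector field on a compact invariant set $K\subset\mathbb R^n$. Let $\mu$ be an ergodic invariant probability measure on $K$. Let $g$ be any Lipschitz observable that is not almost everywhere constant. A state $\xi\in K$ generates the signal $x_\xi(t)=g(T^t\xi)$, with transform $W_\xi$. In this section, wavelet phases are taken modulo $2\pi$.

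**Lemma 2.** *For all $s>0$ outside a countable set, the following hold.*

*(a) There is a Borel set $K_s$ of full measure such that two of its states with equal phases $\phi_s(t)$ at all rational times generate the same signal.*

*(b) Suppose that $\mu$ is carried by a Borel set $A\subset K$ of zero $m$-dimensional Hausdorff measure. Then, for Lebesgue-almost every $(t_1,\dots,t_m)$, the signal $x_\xi$ is almost surely a Borel function of*
$$\Theta(\xi)=\big(\phi_s(t_1),\dots,\phi_s(t_m)\big).$$

The dimension count in (b) is that of the probabilistic Takens theorem [18], where the observable has to be perturbed. Here the observable is fixed. Passing from analytic data to finitely many samples follows the ideas of Sontag and of Kukavica and Robinson [19]. Theorem 1 supplies the uniqueness that this method needs.

*Proof.* The set $\{(\xi,s):s\in\Sigma(x_\xi)\}$ is the projection of a closed subset of $K\times(0,\infty)\times\mathbb C$, so it is $\sigma$-compact. Hence
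$$\Sigma_\mu=\{s:\ \mu\{\xi:s\in\Sigma(x_\xi)\}>0\}$$
is Borel. If it were uncountable, it would carry a nonatomic probability measure $\nu$. But $\nu(\Sigma(x_\xi))=0$ for almost every $\xi$ by Lemma 1, which contradicts Fubini's theorem. Thus $\Sigma_\mu$ is countable. Fix $s\notin\Sigma_\mu$.

(a) By invariance, the probability that $W_\xi(s,t)=0$ does not depend on $t$. It is zero by Fubini's theorem, since the zeros in $t$ are almost surely isolated.

Let $K_s$ consist of the states $\xi$ such that:

- $s\notin\Sigma(x_\xi)$;
- $W_\xi(s,t)\ne0$ at all rational times;
- the forward and backward time averages of $x_\xi^2$ equal $\int g^2d\mu>0$.

This set has full measure, and its signals are undamped. For $\xi,\xi'\in K_s$ with equal phases, Theorem 1 gives $x_{\xi'}=cx_\xi$. Equality of the phases forces $c>0$, and equality of the averages forces $c=1$.

(b) Fix $\xi\in K_s$ and set
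$$D(\xi',t)=\operatorname{Im}\big[W_{\xi'}(s,t)\overline{W_\xi(s,t)}\big].$$
This function is real-analytic in $t$. Distances in $K$ grow at most like $e^{L|t|}$ under the flow, while the wavelet and its derivatives have Gaussian decay. Thus every $t$-derivative of $D$ is Lipschitz in $\xi'$, uniformly on bounded time intervals.

If $D(\xi',\cdot)\not\equiv0$, each of its zeros has a finite order $r\ge1$. In a product neighbourhood of such a point $(\xi',t)$, the function $Q=\partial_t^{r-1}D$ satisfies $|\partial_tQ|\ge c_0>0$. Any two zeros $(\xi_a,t_a)$ and $(\xi_b,t_b)$ of $Q$ in this neighbourhood obey
$$c_0|t_a-t_b|\le|Q(\xi_a,t_b)|=|Q(\xi_a,t_b)-Q(\xi_b,t_b)|\le C|\xi_a-\xi_b|.$$
Taking a countable subcover for each $r$, we cover all zeros of finite order by countably many Lipschitz graphs $t=t(\xi')$ over subsets of $K$.

Call $(t_1,\dots,t_m)$ *bad for $\xi$* if some $\xi'\in A$ satisfies $D(\xi',\cdot)\not\equiv0$ and $D(\xi',t_l)=0$ for all $l$. The bad tuples lie in countably many Lipschitz images of subsets of $A$. They therefore have Lebesgue measure zero in $\mathbb R^m$.

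The set of bad pairs of a state and a tuple is a projection of a Borel set, so it is measurable for the completed product measure. By Fubini's theorem, almost every tuple is bad only for a null set of states.

Fix such a tuple. On a full-measure subset of $A\cap K_s$, the equality $\Theta(\xi)=\Theta(\xi')$ implies $D(\xi',\cdot)\equiv0$. As in (a), this gives $x_\xi=x_{\xi'}$. Exhaust the subset, up to a null set, by increasing compact sets on which $\Theta$ is continuous. On the image of each, the map $\Theta(\xi)\mapsto x_\xi\in C(\mathbb R)$ is continuous for local uniform convergence. This gives the required Borel function. ∎

Now let the flow be a drive–response system,
$$\dot{\mathbf x}_1=\mathbf f_1(\mathbf x_1),\qquad\dot{\mathbf x}_2=\mathbf f_2(\mathbf x_1,\mathbf x_2),$$
with observables $x_j=g_j(\mathbf x_j)$ of the kind above. By GS we mean that $\mathbf x_2=\mathbf F[\mathbf x_1]$ holds $\mu$-almost surely for a Borel map $\mathbf F$. This includes nonsmooth functional relations.

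Call the system *observable* if, on $K$, the whole signal $x_1(\cdot)$ determines $\mathbf x_1(0)$, and the two signals together determine $\mathbf x_2(0)$.

**Theorem 4.** *Let the system be observable. Suppose that the distribution of the drive state is carried by a Borel set of zero $m$-dimensional Hausdorff measure. Then, for all $s$ outside a countable set and almost every $(t_1,\dots,t_m)$, GS holds if and only if*
$$\phi_{s2}(t)=\Phi\big[\phi_{s1}(t+t_1),\dots,\phi_{s1}(t+t_m)\big]\pmod{2\pi} \tag{14}$$
*holds almost surely for some Borel function $\Phi$ on the $m$-torus.*

By invariance of $\mu$, it does not matter which time $t$ is used in (14).

*Proof.* Apply Lemma 2(b) to the drive alone, and Lemma 2(a) to the whole system with the observable $g_2$.

Under GS, the whole state is a function of $\mathbf x_1(0)$, and hence so is $\phi_{s2}(0)$. By observability and compactness, $\mathbf x_1(0)$ is a continuous function of $x_1(\cdot)$. By Lemma 2(b), this signal is a function of the $m$ drive phases. This proves (14).

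Conversely, (14) holds at all rational times simultaneously on a set of full measure. Two points of this set with the same drive state have the same response phases at these times. After removing a further null set, Lemma 2(a) shows that they have the same response signal. By observability they coincide.

The projection onto the drive is therefore injective on a Borel set of full measure. Its inverse is Borel by the Lusin–Souslin theorem, and this inverse supplies $\mathbf F$. ∎

As an application, consider the unidirectionally coupled Rössler systems of [5]:
$$
\begin{aligned}
\dot x_1&=-\omega_1y_1-z_1, &\qquad \dot x_2&=-\omega_2y_2-z_2+\varepsilon(x_1-x_2),\\
\dot y_j&=\omega_jx_j+ay_j, & \dot z_j&=p+z_j(x_j-c),\qquad j=1,2,
\end{aligned}
$$
with $a>0$. On a trajectory that is bounded for all times,
$$y_j(t)=-\omega_j\int_t^\infty e^{-a(u-t)}x_j(u)\,du.$$
The first two equations then give $z_1$ and $z_2$, so the system is observable. The drive lies in $\mathbb R^3$, so we may take $m=4$, or $m=3$ if its attractor has zero volume.

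Hence, for all such parameters and every compactly supported ergodic regime with nonconstant signals, **GS holds exactly when the response phase on one nonexceptional scale is a function of four generically timed values of the drive phase on that scale**. Phase coherence is not required, so funnel attractors are included.

Theorems 2 and 4 answer the question of [5]. On a nonexceptional tracking scale, PS is equivalent to (1) and GS is equivalent to (14). The two tests together decide whether the system shows PS only, GS only, both or neither.

## 6. Measure of synchronization

Let the coupling now be arbitrary, keeping the assumptions of Lemma 2 for both observables. Choose $m$ larger than the Hausdorff dimension of $K$. Choose $s$ and the sampling times so that Lemma 2(b) applies to both signals, and let $\Theta_1,\Theta_2$ be the phase vectors.

For $\mathbf n\in\mathbb Z^m$ put $\chi_{\mathbf n}=e^{i\mathbf n\cdot\Theta_2}$, and define
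$$\rho_s=\frac{\sum_{\mathbf n}2^{-|\mathbf n|}\operatorname{Var}\big(\mathbb E[\chi_{\mathbf n}\mid\Theta_1]\big)}{\sum_{\mathbf n}2^{-|\mathbf n|}\operatorname{Var}\chi_{\mathbf n}}, \tag{15}$$
with expectations taken with respect to $\mu$. Dependence coefficients of this form are known in statistics [20]. The point here is that the phases of one scale give conclusions about the complete signals.

**Theorem 5.** *The quantity $\rho_s$ lies in $[0,1]$ and has the following properties.*

*(a) It equals 0 exactly when the signals $x_1(\cdot)$ and $x_2(\cdot)$ are independent.*

*(b) It equals 1 exactly when $x_2(\cdot)$ is almost surely a function of $x_1(\cdot)$. This holds under CS and LS. For an observable drive–response system it is equivalent to GS.*

*(c) It is positive under PS with nonzero mean frequency. Here each phase $\phi_j$ is assumed to have a bounded derivative and to be obtained, modulo $2\pi$, from $x_j(\cdot)$ by a measurable time-invariant rule, as in Theorem 2(a).*

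*Proof.* By Lemma 2, $\Theta_j$ and $x_j(\cdot)$ are almost surely functions of each other. In particular, $\Theta_2$ is not constant, so the denominator in (15) is positive. Conditional expectation does not increase variance, so $0\le\rho_s\le1$.

The numerator vanishes exactly when all conditional Fourier coefficients of $\Theta_2$ are constant. This means that $\Theta_1$ and $\Theta_2$ are independent. The numerator equals the denominator exactly when every $\chi_{\mathbf n}$ is a function of $\Theta_1$. Together with observability, this proves (a) and (b).

For (c), let $\bar\omega\ne0$ be the common mean frequency, and put
$$a_j(t)=\phi_j(t)-\phi_j(0)-\bar\omega t.$$
These variables have mean zero. The oscillation of $\phi_1-\phi_2$ over the whole time axis is finite and invariant under the flow. By ergodicity it is almost surely a constant $C$.

Suppose that the signals are independent. Then
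$$\mathbb Ea_1(t)^2+\mathbb Ea_2(t)^2=\mathbb E\big(a_1(t)-a_2(t)\big)^2\le C^2.$$
We apply the standard argument for bounded cocycles. The maps $v\mapsto v\circ T^t-a_j(t)$ form a group of affine isometries of the real square-integrable functions of $x_j(\cdot)$. The orbit of zero is bounded, so its circumcentre $v_j$ is a fixed point. Thus $a_j(t)=v_j\circ T^t-v_j$.

The functions $e_j=\exp i(\phi_j(0)-v_j)$ then satisfy $e_j\circ T^t=e^{i\bar\omega t}e_j$, which forces $\mathbb Ee_j=0$. Independence gives $\mathbb E(e_1\bar e_2)=0$. But $e_1\bar e_2$ is invariant, so it is a constant of modulus one. This is a contradiction. ∎

In an observable drive–response system, PS as in (c) without GS therefore gives $0<\rho_s<1$, whereas GS gives $\rho_s=1$. A positive value alone shows only dependence. PS itself is decided by Theorem 2.

## 7. Conclusion

Firstly, the phase of one Morlet time scale determines an undamped real signal up to a constant factor. The exceptional scales form a countable set, and no stronger general restriction on this set is possible.

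Secondly, the common description of PS, LS, CS and GS proposed in [5] has been sharpened to a necessary and sufficient condition for each regime. When the oscillators have a common interval of tracking scales, as under Theorem 2(a), one scale serves for all four tests. In particular, PS and GS can be distinguished by wavelet phases alone.

Finally, the scope of the results should be noted. The criterion for GS concerns unidirectional coupling and holds almost surely. The reconstruction uses the exact Gaussian form of the wavelet, including its very small spectral tails, and may be poorly conditioned. Only qualitative stability has been proved. Error bounds for noisy records of finite length remain open.

## References

1. S. Boccaletti, J. Kurths, G. Osipov, D. L. Valladares, C. S. Zhou, Phys. Rep. **366**, 1 (2002).
2. L. M. Pecora, T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).
3. M. G. Rosenblum, A. S. Pikovsky, J. Kurths, Phys. Rev. Lett. **76**, 1804 (1996); **78**, 4193 (1997).
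4. N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).
5. A. E. Hramov, A. A. Koronovskii, Yu. I. Levin, *Synchronization of chaotic oscillator time scales*, arXiv:nlin/0504049 (2005).
6. A. E. Hramov, A. A. Koronovskii, Chaos **14**, 603 (2004); Physica D **206**, 252 (2005).
7. A. A. Koronovskii, M. K. Kurovskaya, A. E. Hramov, Pis'ma Zh. Tekh. Fiz. **31**, no. 19 (2005); A. E. Hramov, A. A. Koronovskii, M. K. Kurovskaya, O. I. Moskalenko, Phys. Rev. E **71**, 056204 (2005).
8. E. B. Postnikov, Computer Research and Modeling **1**, 5 (2009); Phys. Rev. E **80**, 057201 (2009).
9. B. F. Logan, Bell Syst. Tech. J. **56**, 487 (1977); M. H. Hayes, J. S. Lim, A. V. Oppenheim, IEEE Trans. Acoust. Speech Signal Process. **28**, 672 (1980).
10. S. Mallat, I. Waldspurger, *Phase retrieval for the Cauchy wavelet transform*, arXiv:1404.1183.
11. R. Alaifari, F. Bartolucci, M. Wellershoff, *Phase retrieval of bandlimited functions for the wavelet transform*, arXiv:2009.05029.
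12. B. Liu, M. Ning, L. Wu, Q. Zhang, *Phase retrieval of bandlimited signals using a Morlet wavelet and an admissible companion*, arXiv:2610.39145.
13. M. Wellershoff, *Phase retrieval of entire functions and its implications for Gabor phase retrieval*, arXiv:2202.03733. For reflection in intersecting lines, see P. Jaming, Appl. Comput. Harmon. Anal. **37**, 413 (2014).
14. B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, 1980), Ch. I.
15. E. M. Chirka, *Complex Analytic Sets* (Kluwer, 1989), Ch. 1.
16. D. H. Armitage, S. J. Gardiner, *Classical Potential Theory* (Springer, 2001), Ch. 5.
17. N. Delprat et al., IEEE Trans. Inf. Theory **38**, 644 (1992).
18. K. Barański, Y. Gutman, A. Śpiewak, *A probabilistic Takens theorem*, arXiv:1811.05959.
19. E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002); I. Kukavica, J. C. Robinson, Physica D **196**, 45 (2004).
20. M. Azadkia, S. Chatterjee, Ann. Statist. **49**, 3070 (2021); N. Deb, P. Ghosal, B. Sen, arXiv:2010.01768.
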